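# Min-plus polynomial fixed points with negative weights in almost-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühnrich, Schwoon, Srba and Kiefer solve a polynomial fixed-point system with $n$ variables and size $K$, or find a divergent variable, in time $O(nK)$. All their applications use the integer semiring. For that semiring we give a deterministic algorithm with running time $K\cdot(KM)^{o(1)}$, where $M$ bounds the coefficients and the finite values of the solution. It finds every finite value and every divergent variable. For numbers of $O(\log K)$ bits the time is $K^{1+o(1)}$, which is optimal up to the $o(1)$. Such a bound was previously known for linear systems and for nonnegative coefficients. We also characterize the semirings on which the original algorithm is correct.

## 1. Introduction

A polynomial system over $(\mathbb Z\cup\{\infty\},\min,+)$ has one equation for each variable $X_1,\dots,X_n$. The equation sets $X_i$ equal to the minimum of finitely many *monomials*
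$$c+X_{j_1}+\dots+X_{j_s}\qquad(c\in\mathbb Z,\ s\ge0).$$
The size $K$ counts variables, monomials and occurrences of variables.

A *derivation tree* for $i$ chooses a monomial of $X_i$ and has one subtree for each variable occurrence in it. Its weight is the sum of its constants. The $t$-th Kleene iterate, starting from $(\infty,\dots,\infty)$, gives the minimum weights of trees of height at most $t$ [1]. The limit $x_i^*\in\mathbb Z\cup\{\pm\infty\}$ is the infimum over all trees. A variable is a *witness* if its iterates take infinitely many values, which here means $x_i^*=-\infty$.

### Previous results

The main theorem of [1] computes the fixed point or a witness with $O(nK)$ operations, over totally ordered idempotent semirings with cancellation. For the integers this bound, including all witnesses, is due to Gawlitza and Seidl [2]. The problem is also studied as gainfree Leontief flow and as Horn constraint solving, where the algorithms likewise make $n$ passes over the system [3, 4, 5]. Newton's method can need $n$ rounds as well [6]. For values in $[-M,M]$, a worklist gives the pseudopolynomial bound $O(KM)$. To my knowledge, no better bound was known for general systems.

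Two special cases are faster.

- For nonnegative coefficients, Knuth's algorithm takes near-linear time [7].
- Linear systems ($s\le1$) are shortest-path problems. They can be solved in near-linear time for integer weights [8, 9] and in almost-linear time for real weights [10].

### New results

The variables of value $+\infty$ can be found in linear time by the usual productivity test for grammars. Delete them and all monomials that mention them. In what remains, $i$ *depends on* $j$ if $j=i$ or $j$ is reachable from $i$ by following occurrences in right-hand sides. Call $i$ *in range* if $|x_j^*|\le M$ for every $j$ on which it depends.

**Theorem 1.** There is a deterministic algorithm that, given $M\ge1$ and a system of size $K$ with coefficients in $[-M,M]$, finds all variables that are in range, and their values, in time $K\cdot(KM)^{o(1)}$.

If all finite entries of $x^*$ lie in $[-M,M]$, the remaining undeleted variables are exactly the witnesses. The algorithm then computes all of $x^*$.

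Finite values are attained by the $n$-th Kleene iterate. So whenever the algorithm of [1] runs without overflow on $O(\log K)$-bit words, we may take $M$ to be the word range, and $O(nK)$ improves to $K^{1+o(1)}$. The bound is not strongly polynomial, and I claim no improvement for systems with exponentially large finite values.

Theorem 1 has two direct consequences.

- **Weighted pushdown systems.** For control states $P$ and rules $\Delta$, the predecessor equations of [1, §3] have size $O(|P|^2|\Delta|)$. Given a polynomial bound on their coefficients and finite values, the time falls from $O(|P|^3|\Delta|^2)$ to $(|P|^2|\Delta|)^{1+o(1)}$.
- **Horn constraints.** Consider inequalities $x_i-\sum_{j\in J}x_j\le c$ and $-\sum_{j\in J}x_j\le c$ with integers $|c|\le M$. Their feasibility in $[-M,M]^n$ is decidable in time $K(KM)^{o(1)}$, with no promise. Turn the first kind into monomials and give every variable the extra monomial $M$. Every feasible vector is at most $x^*$, so the system is feasible exactly when all variables are in range and $x^*$ satisfies the second kind.

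Section 8 adds a short result on general semirings (Theorem 8). It gives a necessary and sufficient condition for the algorithm of [1] to be correct, and removes the total order in the commutative case.

### Method

A Newton step linearizes the system at an upper bound $y\ge x^*$ and computes shortest paths. This alone is too slow. The system $X_0=0$, $X_{t+1}=\min(1,X_t+X_t)$ needs one step per variable.

We first compute a special upper bound $y$. Each inequality $x_i\le x_j+x_k$ is split at a *price* $p$ into two difference constraints,
$$\pi_i\le\pi_j+p\qquad\text{and}\qquad\pi_k\ge p-\Delta.$$
Prices are revised when these constraints create negative cycles. For every $p$, the two constraints have total slack at least $\Delta$ at $x^*$, and this bounds the number of revisions. When the revisions stop, $x^*-\pi$ grows geometrically at each branching of an optimal tree whose lighter side is still inexact. Then $O(\log M)$ Newton steps finish the computation.

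## 2. Tools

Put $Q=KM$, which we may assume exceeds a suitable constant. *Bounded* means at most $Q^{O(1)}$ in absolute value. All graphs below have bounded size.

For an edge $e=(u\to v)$ of cost $c_e$, the *slack* of a potential $p$ is $s_e(p)=c_e+p_u-p_v$. The potential is *feasible* on $e$ if $s_e(p)\ge0$. A graph has a feasible potential exactly when it has no negative cycle.

We use two known results.

**Fact A** [9]. In a graph of size $N$ with bounded integer weights and no negative cycle, single-source distances can be computed deterministically in time $NQ^{o(1)}$.

**Fact B** ([11, Definition 3.7 and Theorem 3.8], restated in [12, §2.2]). Let edges have lengths $w_e>0$ and gradients $g_e$, with $w_e$, $1/w_e$ and $g_e$ bounded. Write $\|\psi\|=\sum_e w_e|\psi_e|$. There is $q=Q^{-o(1)}\le1$ such that, for a step size $\Gamma\in(0,1)$, a deterministic structure implicitly maintains a signed circulation $\varphi$, initially zero, under edge insertions and calls to STEP. Each call does one of the following.

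- It certifies that no nonzero circulation $\psi$ has $g\cdot\psi\le-\frac12\|\psi\|$.
- It adds to $\varphi$ a circulation $\psi$ with $\|\psi\|\le\Gamma$ and $g\cdot\psi\le-q\Gamma$, and reports some edges with their flows. The lengths and gradients of these edges may then be changed.

The flow on an unreported edge is within $\Gamma/w_e$ of its value at the edge's last report or insertion. In $t$ calls there are at most $t/q$ reports. The amortized time is $Q^{o(1)}$ per vertex, edge, call and report. Reading all of $\varphi$ costs $Q^{o(1)}$ per edge.

This is the cited solver with accuracy $\Gamma$, with its quality set to certify the ratio $-1/2$, and with a power of $Q$ as its upper bound on the number of edges. We use the arithmetic model of [11].

## 3. Evicting edges from negative cycles

The proof of the next lemma adapts the $\ell_1$ interior-point method of [13, 14].

**Lemma 2.** Let $N\le W$ be bounded and let $Q^{-o(1)}\le\eta\le1/2$. A graph on at most $N$ vertices receives at most $N$ edge insertions, with integer costs in $[-W,W]$. Each edge is *hard* or *soft*. A soft edge has a capacity $U_e\in[1/W,W]$. The hard edges never contain a negative cycle.

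In deterministic total time $NQ^{o(1)}$ one can permanently *evict* soft edges so that, after each insertion:

**(a)** The *live* edges, those not evicted, contain no negative cycle.

**(b)** There are numbers $f_e\in[0,U_e]$ for all soft edges, with $f_e\ge(1-\eta)U_e$ for evicted ones, such that
$$\sum_{e\text{ soft}}f_e\,s_e(p)\le1$$
for every potential $p$ with $\|p\|_\infty\le W$ that is feasible on the hard edges.

*Proof.* We may assume $W\ge Q$. Give hard edges capacity $W^6$ and treat them like soft edges. We show at the end that none is evicted. Set
$$c'_e=c_e+\tfrac1N,\quad \tau=W^{-7},\quad \Gamma=\tfrac{\eta q}{12},\quad \Lambda=\ln(2W^{13}),\quad T=\Big\lceil\tfrac{12N\Lambda}{q\Gamma}\Big\rceil .$$

*Algorithm.* We keep a parameter $\mu$, initially $W^{-2}$, and a value $f_e$ on each edge, initially $\tau$. To *refresh* a live edge, first raise $f_e$ to $\tau$ if it is smaller. Then:

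- If $f_e\ge(1-\eta)U_e$, evict $e$, freeze $f_e$, and set $w_e=1/\tau$ and $g_e=0$.
- Otherwise set $w_e=1/f_e$ and $g_e=c'_e/\mu-w_e$.

A live edge is refreshed when inserted and whenever reported. After each insertion, call STEP until it certifies. Each step $\psi$ is implicitly added to $f$ on the live edges. After $T$ steps, counted across insertions, a *stage* ends. We then double $\mu$, refresh all live edges and restart the structure of Fact B.

A simple negative live cycle has $c'$-cost at most $0$. Its indicator $\psi$ therefore has $g\cdot\psi\le-\|\psi\|$, which the certificate excludes. This proves (a).

*Cost.* On live edges, $|w_ef_e-1|$ is at most $\Gamma$ before a step and at most $2\Gamma$ after it. Hence $\tau/2\le f_e\le U_e$ always.

Consider one step, with all sums over live edges. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$,
$$\sum w_e\psi_e\le\sum\frac{\psi_e}{f_e}+2\Gamma^2\le\sum\ln\frac{f_e+\psi_e}{f_e}+6\Gamma^2 .$$
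Combining this with $g\cdot\psi\le-q\Gamma$ gives
$$\frac1\mu\sum c'_e\psi_e\le\sum\ln\frac{f_e+\psi_e}{f_e}-\frac{q\Gamma}2 .$$
For each edge, these logarithms sum to at most $\Lambda$ over any initial part of a stage, because $f_e\in[\tau/2,W^6]$ and refreshes never lower $f_e$.

A stage has $NQ^{o(1)}\le W^2$ refreshes. So insertions and raises add at most $2W^3\tau\le\mu$ to $c'\cdot f$. After $t$ steps of a stage, $c'\cdot f$ has therefore increased by at most
$$\mu\,(2N\Lambda-tq\Gamma/2).$$
A full stage lowers it by at least $4\mu N\Lambda$. By induction, every stage after the first starts with $c'\cdot f\le-2\mu N\Lambda$ for its own $\mu$. Thus $c'\cdot f\le2W^{-2}N\Lambda\le1/2$ at all times.

We also have $c'\cdot f\ge-W^{O(1)}$. So there are $O(\log W)$ stages, which gives the time bound.

*Property (b).* Let $\varphi$ be the sum of all steps so far, a circulation. Each insertion or raise adds at most $\tau$ to $\|f-\varphi\|_1$. So does each step, since evicted edges have length $1/\tau$. There are at most $W^2$ such events, so $\|f-\varphi\|_1\le W^{-5}$. For $\|p\|_\infty\le W^2$ it follows that
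$$\sum_e f_e\big(s_e(p)+\tfrac1N\big)=c'\cdot f+\sum_{e=(u\to v)}(f_e-\varphi_e)(p_u-p_v)\le1. \tag{1}$$
Dropping nonnegative terms gives (b).

Finally, the hard edges have a feasible potential with $\|p\|_\infty\le W^2$. For this potential the soft edges contribute at least $-3W^4$ to (1). Every hard edge thus has $f_e\le4W^5<W^6/2$ and is never evicted. ∎

## 4. Distances with additive error

The recursion below follows Liu's scheme for incremental shortest paths [12]. Lemma 2 lets us apply it with negative weights.

**Lemma 3.** Consider an initially empty digraph of maximum degree $O(1)$, with bounded integer edge weights $w$ and vertex *offsets* $b_v$. It undergoes at most $N$ updates. An update adds a vertex with its incident edges, lowers an offset, or lowers a weight. There is never a negative cycle. Define
$$d(v)=\min\{b_u+w(P):P\text{ is a path from some }u\text{ to }v\},$$
allowing the empty path. Let the *drop* $D$ be the sum over all $v$ of the initial offset minus the final $d(v)$.

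Let $\alpha$ be a power of two with $\alpha$ and $1/\alpha$ bounded. One can explicitly maintain integer labels $\lambda_v\in[d(v),d(v)+\alpha]$ in deterministic total time $(N+D/\alpha)Q^{o(1)}$.

*Proof.* Let $F=2^{\lceil\sqrt{\log Q}\rceil}$, and let $h\ge1$ be least with $F^h\ge N$. Then $h=O(\sqrt{\log Q})$. Put $\rho=\alpha/h$. We scale the data so that $\rho$ is an integer, and round labels down when scaling back.

An instance of level $j$ accepts $F^j$ updates and has error at most $j\rho$. For $j\le2$ it recomputes $d$ after every update. For $j>2$ it works in phases.

A phase starts by computing $d^\circ=d$ with Fact A. A vertex added during the phase gets its initial offset as $d^\circ(v)$. Start a fresh copy of Lemma 2, with $\eta=1/2$, an extra vertex $o$, and these edges:

- Hard edges: the graph edges, and $o\to v$ of cost $b_v$. A decrease inserts a parallel edge.
- Soft edges: $v\to o$ of cost $\rho-d^\circ(v)$ and capacity $1/\rho$.

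Let $S$ be the set of vertices whose soft edge has been evicted. For $v\notin S$, property (a) gives $d^\circ(v)-\rho\le d(v)\le d^\circ(v)$, so we use the label $d^\circ(v)$.

Let $D_i=\sum_v(d^\circ(v)-d(v))$ at the end of phase $i$. These sums telescope, so $\sum_iD_i=D$. Property (b), with $p=d$ and $p_o=0$, gives
$$|S|\le2+2D_i/\rho. \tag{2}$$

The labels on $S$ come from a level-$(j-1)$ instance on the subgraph induced by $S$, with offsets
$$b'_v=\min\Big\{d^\circ(v),\ b_v,\ \min_{u\to v}\big(d^\circ(u)+w(u,v)\big)\Big\}.$$
Here $u$ ranges over all in-neighbours in the whole graph. These offsets only decrease.

The distances $d'$ of this child instance satisfy $d\le d'\le d+\rho$. The first inequality holds because $b'\ge d$. For the second, take an optimal path to $v\in S$. If it lies in $S$, it is available to the child. Otherwise its last vertex $u\notin S$ has $d^\circ(u)\le d(u)+\rho$, and the offset of the next vertex accounts for the prefix. So the labels have error at most $j\rho$. The child's drop is at most $D_i$.

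Each update and each new member of $S$ causes $O(1)$ updates to the child. When the child would exceed $F^{j-1}$ updates, we start a new phase instead. By (2), the number of phases is $O\big((F^j+D/\rho)/F^{j-1}\big)$.

Call $F^j+D/\rho$ the *mass* of the instance. Each phase costs $F^jQ^{o(1)}$ outside the child, so the instance's own work is at most $FQ^{o(1)}$ times its mass. Its children have total mass at most
$$\sum_i(F^{j-1}+D_i/\rho)=O(F^j+D/\rho).$$
The total time is therefore $2^{O(h)}F^{O(1)}Q^{o(1)}(N+D/\rho)$, as claimed. ∎

## 5. The main loop

A system is in *normal form* if every monomial is a *terminal rule* $X_i\to c$ or a *binary rule* $X_i\to X_j+X_k$, and each variable occurs in $O(1)$ rules. Sections 5 and 6 prove the following.

**Proposition 4.** Let $M$ be a bounded power of two. If a normal-form system of size $m$ has $x^*\in[-M,M]^n$, then $x^*$ can be computed deterministically in time $mQ^{o(1)}$.

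Let $L=\lceil\log_{3/2}(2M)\rceil$ and let $B$ be the least power of two with $B\ge48L$. Set
$$\kappa=3/B,\qquad\delta=1/B^2,\qquad\eta=1/(12B).$$

A binary rule $X_i\to X_j+X_k$ gives two *arcs*: $j\to i$ with *side* $k$, and $k\to i$ with side $j$. For a vector $y$, let $G_y$ be the graph of all arcs, where an arc with side $k$ has weight $y_k$. If $y\ge x^*$, then $x^*$ is a feasible potential for $G_y$. So $G_y$ has no negative cycle, and
$$x_v^*\le y_u+w(P)\quad\text{for every path }P\text{ from }u\text{ to }v\text{ in }G_y. \tag{3}$$

### State

The algorithm keeps four things.

- An integer vector $y\ge x^*$. Initially $y_v$ is the minimum of $M$ and the constants in the terminal rules of $v$.
- A *scale* $R_v\in\{1,2,4,\dots,M\}$ for each variable, initially $M$. Put $V_R=\{v:R_v\le R\}$.
- For each scale $R$, a copy $\mathcal D_R$ of Lemma 3 on $G_y[V_R]$, with offsets $y$ and error $\delta R/2$.
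- One copy $\mathcal E$ of Lemma 2, with parameter $\eta$, on the variables and an extra vertex $o$.

The hard edges of $\mathcal E$ are the arcs of $G_y$, the edges $o\to v$ of cost $y_v$, and the edges $v\to o$ of cost $M$. Its soft edges are the *probes*, *bids* and *guards* created below.

The values $y_v$ and $R_v$ only decrease. Each change is passed to the affected structures at once. In $\mathcal E$, a decrease of $y_v$ inserts $O(1)$ parallel hard edges.

### Actions

Repeatedly perform an applicable action with the smallest number. Stop when none applies.

1. **Guard.** Suppose a bid with price $p$ and step $\Delta$, on an arc with side $k$, has been evicted and has not yet received a guard. Insert its guard: an edge $k\to o$ of cost $-(p-\Delta)$ and capacity $(1-\eta)/\Delta$. Its *threshold* is $p-\Delta$.

2. **Refine.** If a probe of $v$ with step equal to the current $R_v$ has been evicted, halve $R_v$.

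3. **Improve.** If the label of $v$ in some $\mathcal D_R$ is at most $y_v-\delta R/2$, set $y_v$ to that label.

4. **Probe.** If $R_v\ge2$, let $p$ be the largest multiple of $R_v$ with $p\le y_v-R_v$. If $v$ has never had a probe with price $p$ and step $R_v$, insert one: an edge $o\to v$ of cost $p$ and capacity $1/R_v$.

5. **Bid.** For an arc $j\to i$ with side $k$, let $\theta$ be the maximum of $-M$ and the thresholds of this arc's live guards. Suppose $y_k-\theta\ge B$. Let $\Delta$ be the largest power of two with $B\Delta\le y_k-\theta$, and let $p$ be the least multiple of $\Delta$ with $p\ge\theta+2\Delta$. If the arc has no live bid of price at most $p$, insert a bid with price $p$ and step $\Delta$: an edge $j\to i$ of cost $p$ and capacity $1/\Delta$.

By (3), Improve preserves $y\ge x^*$. Hence $x^*$, extended by $x_o^*=0$, is always feasible on the hard edges. All costs are integers of magnitude $O(M)$, and there are at most $L$ possible steps.

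**Lemma 5.** The loop stops after $O(mLB^4)$ actions and takes time $mQ^{o(1)}$.

*Proof.* Fix any moment of the execution and apply Lemma 2(b) to $\mathcal E$ with the potential $x^*$. We bound each contribution to $\sum f_es_e(x^*)\le1$ from below.

*Probes.* A probe of $v$ with price $p$ and step $R$ has slack $tR$, where $t=(p-x_v^*)/R$. At its creation $p>y_v-2R$, so $t>-2$. For each pair $(v,R)$, at most two probes have $t<0$, and each contributes at least $-2$. An evicted probe with $t\ge0$ contributes at least $t/2$.

Let $\Pi$ be the sum of $\max(t,0)$ over evicted probes. The probes then contribute at least $\Pi/2-4mL$.

*Bids and guards.* Take a bid with price $p$ and step $\Delta$ on an arc $j\to i$ with side $k$. Put $t=(p-x_k^*)/\Delta$. At its creation $p>\theta>y_k-2B\Delta$, so $t>-2B$.

Since $x_i^*\le x_j^*+x_k^*$, the bid has slack at least $t\Delta$. Its guard has slack $(1-t)\Delta$. Write their $f$-values as $\beta/\Delta$ and $\gamma/\Delta$, with $\gamma=0$ if there is no guard. A guard exists only after the bid is evicted, and then $\gamma\le1-\eta\le\beta$. So $0\le\gamma\le\beta\le1$ in all cases, and the pair contributes at least
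$$(\beta-\gamma)t+\gamma .$$

Call the bid *closed* if its guard has been evicted, and *open* otherwise. There are three cases.

- If $t\ge1$, the contribution is at least $\beta$. This is nonnegative, and at least $1/2$ if the bid is evicted.
- If $t<1$ and the bid is closed, then $\gamma\ge1-2\eta$ and $\beta-\gamma\le2\eta$. The contribution is at least $1-2\eta-4B\eta\ge1/2$.
- If $t<1$ and the bid is open, the contribution is at least $-2B$.

Two open bids on one arc cannot have the same pair $(p,\Delta)$. To see this, consider the moment the later one was inserted. Action 1 has priority, so either the earlier bid or its guard was live. A live bid of price $p$ would have prevented the insertion. A live guard would have given $\theta\ge p-\Delta$, contradicting $p\ge\theta+2\Delta$.

For a given arc and step, at most $2B+1$ multiples of $\Delta$ have $-2B<t<1$. So only $O(mLB)$ bids fall in the third case. If $A$ is the number of evicted bids, summing all contributions yields
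$$A+\Pi=O(mLB^2). \tag{4}$$

*Counting actions.* Let $y_v^R$ be the value of $y_v$ when $v$ enters $V_R$. For $R=M$ we have $y_v^R-x_v^*\le2R$. For $R<M$, the entry is caused by an evicted probe of step $2R$. If that probe has price $p$ and parameter $t$, then $y_v^R<p+4R$, so $(y_v^R-x_v^*)/R<2t+4$. Distinct entries use distinct probes. By (4),
$$\sum_R\sum_{v\in V_R}\frac{y_v^R-x_v^*}{R}=O(mLB^2). \tag{5}$$

An Improve action from $\mathcal D_R$ lowers some $y_v$ with $v\in V_R$ by at least $\delta R/2$. By (5) there are $O(mLB^4)$ such actions. There are at most $mL$ Refine actions and at most $A$ Guard actions.

Between two Probe actions for $v$, either $y_v$ or $R_v$ changes. Between two Bid actions for one arc, the $y$-value of its side changes, one of its bids is evicted, or one of its guards is inserted or evicted. Each variable is the side of $O(1)$ arcs. So there are $O(mLB^4)$ actions in total.

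*Time.* This count holds for every prefix of the execution. We can therefore give all structures an update limit $N=O(mLB^4)$ that is never reached. By (3), the drop of $\mathcal D_R$ is at most $\sum_{v\in V_R}(y_v^R-x_v^*)$. Lemmas 2 and 3, together with (5), bound the time of all structures by $mQ^{o(1)}$. Applicable actions are kept in worklists, and each arc's live bids and guards in search trees, at logarithmic cost per change. ∎

## 6. Logarithmically many Newton steps finish

Let $y$ be the vector when the loop stops. By Lemma 2(a), the live edges of $\mathcal E$ have a feasible potential $\pi$ with $\pi_o=0$. It is used only in the analysis. Define
$$e=y-x^*\ge0,\qquad z=x^*-\pi,\qquad a=y-\pi=e+z .$$
The hard edges give $-M\le\pi\le y$. Hence $a\ge0$ and $z\le2M\le(3/2)^L$.

**Lemma 6.**

(i) Every arc $j\to i$ with side $k$ satisfies $\pi_i\le\pi_j+y_k$. If $a_k\ge B$, it also satisfies $\pi_i\le\pi_j+\pi_k+\kappa a_k$.

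(ii) Every path $P$ from $u$ to $v$ in $G_y$ satisfies $y_v\le y_u+w(P)+\delta\max_{r\in P}a_r$.

*Proof.* (i) The first inequality comes from a hard edge. The live guards and the hard edge $k\to o$ give $\pi_k\ge\theta$. So $a_k\ge B$ implies $y_k-\theta\ge B$. Since Bid does not apply, the arc has a live bid of price at most
$$\theta+3\Delta\le(1-\kappa)\theta+\kappa y_k\le\pi_k+\kappa a_k .$$
Feasibility of $\pi$ on that bid gives the claim.

(ii) Let $R$ be the largest scale on $P$, attained at $r$. Then $P$ lies in $G_y[V_R]$. Since Improve does not apply, $y_v<y_u+w(P)+\delta R$.

If $R=1$, integrality gives $y_v\le y_u+w(P)$. If $R\ge2$, the current probe of $r$ exists and is live, because neither Probe nor Refine applies. Then $\pi_r\le y_r-R$, that is, $R\le a_r$. ∎

For each variable, choose the root rule of an optimal derivation tree of least height. The chosen rules hold with equality at $x^*$. They form an acyclic system, because subtrees of optimal trees are optimal.

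In each chosen rule $X_i\to X_j+X_k$, name the children so that $z_k\le z_j$. Call $j$ *heavy* and $k$ *light*. Following heavy children from $v$ leads to a variable $u_0$ whose chosen rule is terminal. In reverse this is a path $u_0,\dots,u_s=v$ in $G_y$, the *heavy path* of $v$. Its sides are light children. This decomposition follows the tree-dimension analysis of Newton's method in [6].

**Lemma 7.** Every side $k$ of the heavy path of $v$ satisfies $e_k=0$ or $1<z_k\le\frac23z_v$.

*Proof.* For $-1\le\ell\le L$ put $\varepsilon_\ell=(1+1/L)^\ell/(3B)$, so that $1/(6B)\le\varepsilon_\ell<1/B$. By induction along the acyclic system we prove the lemma together with the statement
$$z_v\ge0,\qquad\text{and}\qquad e_v\le\varepsilon_\ell z_v\ \text{ whenever }0\le\ell\le L\text{ and }z_v\le(3/2)^\ell. \tag{6}$$
Taking $\ell=L$ in (6) gives $e_v\le z_v/B$.

If the chosen rule of $v$ is terminal, then $e_v=0$ by initialization, and $z_v=a_v\ge0$.

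Otherwise consider a rule $X_i\to X_j+X_k$ on the heavy path, with $k$ light. Both children satisfy (6) by induction. There are two cases.

- **Small side: $a_k<B$.** Then $e_k\le z_k/B\le a_k/B<1$, so $e_k=0$. The first inequality of Lemma 6(i) gives $z_i\ge z_j$.
- **Large side: $a_k\ge B$.** Since $a_k=e_k+z_k\le2z_k$, we have $z_k>1$. The second inequality of Lemma 6(i) gives
$$z_i\ge z_j+z_k-\kappa a_k\ge z_j+(1-2\kappa)z_k\ge\tfrac32z_k .$$

So $z$ is nonnegative and nondecreasing along the heavy path. This proves the lemma for $v$. Summing along the path also gives
$$(1-2\kappa)\sum_{k\text{ large}}z_k\le z_v,$$
where sides are counted with multiplicity.

It remains to bound $e_v$. Suppose $z_v\le(3/2)^\ell$. Each large side has $1<z_k\le(3/2)^{\ell-1}$. If one exists, then $\ell\ge1$, and induction gives $e_k\le\varepsilon_{\ell-1}z_k$.

Let $E=\max_r e_{u_r}$. Apply Lemma 6(ii) to each prefix of the heavy path, and subtract the corresponding equality for $x^*$. Since $e_{u_0}=0$ and $a_{u_r}\le z_v+E$, we obtain
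$$E\le\sum_{k\text{ large}}e_k+\delta(z_v+E)\le\frac{\varepsilon_{\ell-1}z_v}{1-2\kappa}+\delta(z_v+E).$$
Each of $2\kappa$, $\delta$ and $\delta/\varepsilon_{\ell-1}$ is at most $\xi=1/(8L)$. Therefore
$$e_v\le E\le\frac{(1-\xi)^{-1}+\xi}{1-\xi}\,\varepsilon_{\ell-1}z_v\le(1+8\xi)\,\varepsilon_{\ell-1}z_v=\varepsilon_\ell z_v .$$
This proves (6). ∎

*Proof of Proposition 4.* Run the main loop and put $y^0=y$. For $\ell=0,\dots,L$, use Fact A to compute
$$y_v^{\ell+1}=\min\{y_u^\ell+w(P):P\text{ is a path from some }u\text{ to }v\text{ in }G_{y^\ell}\}.$$
By (3), $x^*\le y^{\ell+1}\le y^\ell$.

We show by induction on $\ell$ that $z_v\le(3/2)^\ell$ implies $y_v^{\ell+1}=x_v^*$. By Lemma 7, a side of the heavy path of $v$ is either exact in $y^0$ or has $1<z_k\le(3/2)^{\ell-1}$. In the second case $\ell\ge1$, and the side is exact in $y^\ell$ by induction. The start $u_0$ is also exact. So the heavy path attains $x_v^*$ in the minimum above.

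Since $z\le(3/2)^L$, we get $y^{L+1}=x^*$. By Lemma 5 and Fact A, the total time is $mQ^{o(1)}$. ∎

## 7. Proof of Theorem 1

After deleting the variables of value $+\infty$, process the strongly connected components of the dependency graph, dependencies first. In each component, either all variables are in range or none is. If a component depends on one that is not in range, mark it as not in range.

Otherwise substitute the known values of earlier variables, and convert the component to normal form as follows.

- Introduce a fresh variable for each constant and each partial sum of a monomial.
- Express a copy rule $X_i\to X_j$ as $X_i\to X_j+Z$, with a fresh variable $Z\to0$.
- Replace each many-way minimum by a binary tree of copy rules.
- Distribute each variable to its occurrences through a binary tree of copies.

The size grows by a constant factor and the original values are unchanged. If the component is in range, all values in the new system have magnitude at most $(K+1)M$.

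Run Proposition 4 with this bound, rounded up to a power of two. Abort if the run exceeds its time or number bounds. If it returns an integer vector $y$, check in linear time that:

1. $y_i$ is at most the value at $y$ of every rule of $i$;
2. every variable has a derivation tree using only rules that hold with equality at $y$ (a productivity test);
3. $|y_i|\le M$ for the original variables.

The first condition implies $y\le x^*$, by induction on trees. The second implies $y\ge x^*$. So a component that passes is in range and has the computed values. Conversely, a component that is in range passes, by Proposition 4. The component sizes sum to $O(K)$, so the total time is $KQ^{o(1)}$.

Finally, suppose all finite values lie in $[-M,M]$. An undeleted variable that is not in range then depends on a variable of value $-\infty$. Every undeleted variable has a derivation tree, so the value $-\infty$ propagates along dependencies. Hence that variable is a witness. Conversely, no witness is in range. ∎

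## 8. The exact scope of the original algorithm

Over an idempotent semiring $(S,\oplus,\cdot)$, the algorithm of [1] reports a variable as a witness if its $n$-th and $(n+1)$-st Kleene iterates differ. Call the algorithm *correct* on a system if every such variable is a witness. The $t$-th iterate is the sum of the yields of the derivation trees of height at most $t$, where a yield is the ordered product of the tree's constants [1, Appendix A].

**Theorem 8.** The algorithm is correct on all polynomial systems over $S$ if and only if it is correct on the two-variable linear systems
$$X_1=c\oplus aX_1b,\qquad X_2=e\oplus uX_1w .$$
It is correct whenever $S$ is commutative and nonzero factors can be cancelled, with no assumption on the order.

*Proof.* In the displayed system, iterate $r+2$ of $X_2$ is $t_r=e\oplus\bigoplus_{j=0}^{r}ua^jcb^jw$. Correctness on these systems therefore implies:

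**(P)** If $t_r=t_1$ for all $r\ge1$, then $t_0=t_1$.

We show that (P) implies correctness on all systems. Suppose the iterates of $X_i$ stabilize at $v$. Then $v$ absorbs the yield of every tree for $i$, and $v$ is the sum of the yields of finitely many such trees. Choose such a family with the fewest nodes in total.

Suppose one of its trees has height greater than $n$. A variable repeats on a branch, so the yield has the form $uacbw$. Removing or repeating that segment gives trees with yields $ua^jcb^jw$ for all $j\ge0$. Let $e$ be the sum of the other yields in the family. Then $t_r=v$ for all $r\ge1$, so (P) gives $t_0=v$. This is a smaller family with sum $v$, a contradiction. Hence all heights are at most $n$, and the $n$-th iterate equals $v$.

Now let $S$ be commutative and cancellative, and assume the premise of (P). Put $s=ucw$, $h=ab$ and $v=t_1=t_0\oplus sh$. Then $v$ absorbs $sh$ and $sh^2$. So
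$$v\cdot sh=e\cdot sh\oplus s\cdot sh\oplus s\cdot sh^2$$
is absorbed by $(e\oplus s)v=t_0v$. It follows that $v^2=t_0v$. If $v$ is nonzero, cancellation gives $v=t_0$. If $v$ is zero, so is its summand $t_0$. Thus (P) holds. ∎

For example, Theorem 8 covers convex polytopes under convex hull of the union and Minkowski sum. That semiring has infinite antichains, so the theorem of [1] does not apply to it.
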